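\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title[Higher monodromy of the monomial arrangements]
{On the higher Milnor monodromy of the monomial reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monodromy on the second cohomology group of the Milnor fiber for the reflection arrangements of the infinite series $G(r,p,n)$, and the monodromy in every degree when $n=4$. We also give a lower bound, independent of $r$, for the degrees in which a given eigenvalue can occur. The proofs use a minimal free resolution over a quantum shuffle algebra and, in rank four, hypergeometric local systems.
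\end{abstract}

\maketitle

\section{Introduction}

Fix integers $r\geq 2$ and $n\geq 3$. The complex reflection groups $G(r,p,n)$ give rise to two hyperplane arrangements in $\C^n$, with equations
$$f=\prod_{i<j}(x_i^r-x_j^r) \qquad\text{and}\qquad f=x_1\cdots x_n\prod_{i<j}(x_i^r-x_j^r).$$
The first belongs to $G(r,r,n)$. The second belongs to all the groups $G(r,p,n)$ with $p<r$, and we label it by $G(r,1,n)$, see \cite{OT}. Set $d=\deg f$, let $M$ be the complement of $f=0$ in $\C^n$, and let $U=M/\C^*$. Multiplication by $\exp(2\pi i/d)$ preserves the Milnor fiber $F:f=1$ and induces the monodromy operators
$$h^j:H^j(F,\C)\to H^j(F,\C).$$
We write $\Delta^j$ for the characteristic polynomial of $h^j$ and $m_j(\lambda)$ for the multiplicity of $\lambda$ as a root of $\Delta^j$. The eigenvalue $1$ is well understood. Indeed, $m_j(1)=b_j(U)$ is the $j$-th elementary symmetric function of
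$$r+1,\ 2r+1,\ \dots,\ (n-2)r+1,\ a,$$
where $a=(n-1)(r-1)$ for $G(r,r,n)$ and $a=(n-1)r+1$ for $G(r,1,n)$.

The operator $h^1$ for these arrangements was found by M\u acinic, Papadima and Popescu \cite{MPP} and by Dimca \cite{D}. For recent restrictions on $h^1$ valid for arbitrary arrangements, see \cite{XYZ}. The information available for $j\geq 2$ is of two kinds. There are vanishing and stability results for the real groups, see \cite{Se, DL}, and there are computations for individual arrangements of small rank, see \cite{CS2, De, DL, DS}. The general vanishing criteria of \cite{Li, CDO} do not apply to $G(r,r,n)$ when $r\geq3$ and $\lambda^r=1$, because each hyperplane then contains a resonant dense edge $x_i=x_j=0$.

Our first result shows that such edges do not matter. Call an integer $s\geq 1$ \emph{resonant} for $\lambda$ if $\lambda^{s(s-1)/2}=1$, and let $\rho_n(\lambda)$ be the number of resonant integers in $[n]=\{1,\dots,n\}$.

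\begin{thm}
\label{thm1}
Let $\lambda\neq 1$ be a root of unity. For both $G(r,r,n)$ and $G(r,1,n)$ one has
$$m_j(\lambda)=0 \quad\text{for}\quad j<n-\rho_n(\lambda).$$
Suppose that the order of $\lambda$ is a prime power, and let $m$ be this order if it is odd and twice this order if it is even. If $m$ divides $r$, then $\lambda$ does occur in degree $n-\rho_n(\lambda)$ for $G(r,r,n)$.
\end{thm}

Thus, for fixed $n$, the eigenvalues occurring below the top degree $n-1$ lie in a finite set which does not depend on $r$. In the next two statements, $\delta_e=1$ if $e$ divides $r$ and $\delta_e=0$ otherwise.

\begin{thm}
\label{thm2}
Let $k=\lfloor (n+1)/3\rfloor$. Then $h^j$ is the identity for $j<k$, and $(h^j)^3$ is the identity for $j<\lfloor n/2\rfloor$. If $\lambda$ has order $3$, then for $G(r,r,n)$ one has
$$m_k(\lambda)=\begin{cases}1+\delta_3 & \text{if } n\equiv 0 \pmod 3,\\ 1&\text{if } n\equiv 1\pmod 3,\\ \delta_3&\text{if } n\equiv 2\pmod 3.\end{cases}$$
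For $G(r,1,n)$ one has $m_k(\lambda)=1$ if $r\equiv 1$ and $n\not\equiv 1 \pmod 3$, and $m_k(\lambda)=0$ otherwise.
\end{thm}

For $n=3,4$ these are the multiplicities in degree one obtained in \cite{MPP, D}. Our main result is the description of $h^2$. We omit the case $n=3$, where $h^2$ is determined by $h^1$ and the Euler characteristic of $U$. Let $\Phi_e$ denote the $e$-th cyclotomic polynomial.

\begin{thm}
\label{thm3}
For $n\geq 4$ one has $\Delta^2=\Phi_1^{b_2(U)}Q$, where $Q$ is given by the following table.
$$\begin{array}{c|c|c}
 & G(r,r,n) & G(r,1,n)\\ \hline
n=4 & \Phi_2^{2+2\delta_2+2\delta_4}\,\Phi_3^{6r-3+4\delta_3}\,\Phi_6^{2+2\delta_2} & \Phi_2^{2-2\delta_4}\\
n=5 & \Phi_2^2\,\Phi_3^{\delta_3} & \Phi_3^{\varepsilon}\\
n=6 & \Phi_3^{1+\delta_3} & \Phi_3^{\varepsilon}\\
n=7 & \Phi_3 & 1\\
n\geq 8 & 1 & 1
\end{array}$$
Here $\varepsilon=1$ if $r\equiv 1\pmod 3$ and $\varepsilon=0$ otherwise.
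\end{thm}

In rank four this gives all the monodromy operators, see Remark \ref{rk4}. For $n\geq5$ we do not determine the multiplicities in all degrees, and we do not treat the exceptional groups.

In the second section we express the monodromy eigenspaces as Tor groups over a quantum shuffle algebra and prove Theorem \ref{thm1}. The use of such algebras for the homology of braid groups goes back to \cite{Mar, Ca} and was developed in \cite{ETW, KS}. A version for the punctured plane is in \cite{Ho}, and Ma \cite{Ma} has used these algebras to obtain vanishing ranges. In the third section we write down the lowest part of the minimal resolution for an eigenvalue of order three and prove Theorem \ref{thm2}. The fourth section deals with rank four and completes the proof of Theorem \ref{thm3}. No computer calculation is needed.

\section{A complex for the Milnor monodromy}

From now on $\lambda\neq1$ is a root of unity. Let $L_\lambda$ be the rank one local system on $M$ with monodromy $\lambda$ around each hyperplane. By \cite{CS1} and the decomposition $M\cong U\times \C^*$, we have
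\begin{equation}
\label{e1}
\dim H^j(M,L_\lambda)=m_j(\lambda)+m_{j-1}(\lambda).
\end{equation}
Both sides vanish when $\lambda^d\neq1$.

Let $\Conf_n\subset\C^n$ be the set of $n$-tuples of distinct points. For an $n$-tuple $\mu=(\mu_1,\dots,\mu_n)$ of roots of unity, put $I=\{i:\mu_i\neq1\}$ and
$$X_\mu=\{z\in\Conf_n : z_i\neq 0 \text{ for } i\in I\},\qquad X^\circ=\Conf_n\cap(\C^*)^n.$$
Let $\LL_\mu$ be the rank one local system on $X_\mu$ with monodromy $\lambda$ around $z_i=z_j$ and $\mu_i$ around $z_i=0$. We write $\one=(1,\dots,1)$. Because of the $\C^*$-action, the cohomology of $\LL_\mu$, on $X_\mu$ as well as on $X^\circ$, vanishes unless
\begin{equation}
\label{e2}
\lambda^{n(n-1)/2}\mu_1\cdots\mu_n=1.
\end{equation}

\begin{lem}
\label{lem1}
One has $H^j(M,L_\lambda)=\bigoplus_\mu H^j(X_\mu,\LL_\mu)$. The sum is over the $\mu$ with all $\mu_i^r=1$ in the case of $G(r,r,n)$, and over the $\mu$ with all $\mu_i^r=\lambda$ in the case of $G(r,1,n)$.
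\end{lem}
\proof
Let $\pi(x)=(x_1^r,\dots,x_n^r)$. For $G(r,1,n)$, the map $\pi:M\to X^\circ$ is an abelian covering and $\pi_*L_\lambda=\bigoplus\LL_\mu$. Moreover, $X_\mu=X^\circ$ for each $\mu$ in the sum.

For $G(r,r,n)$, the map $\pi:M\to\Conf_n$ is finite and $\pi_*L_\lambda=\bigoplus \iota_{\mu!}\LL_\mu$, where $\iota_\mu:X_\mu\to\Conf_n$ is the inclusion. The divisors $z_i=0$ are smooth and disjoint in $\Conf_n$, and $\mu_i\neq1$ for $i\in I$. Hence $\iota_{\mu!}\LL_\mu=R\iota_{\mu*}\LL_\mu$, and the claim follows.
\endproof

Choose $v$ with $v^2=\lambda$ and set
$$q_{ij}=v,\qquad q_{i0}=\mu_i,\qquad q_{0i}=q_{00}=1\qquad (i,j\in[n]).$$
The quantum shuffle algebra $\widetilde A$ has as a basis the words in the letters $0,1,\dots,n$. The product of two words $w,w'$ is the sum of their shuffles. The coefficient of a shuffle is the product of the $q_{ab}$ over all pairs in which a letter $b$ of $w'$ is placed before a letter $a$ of $w$. This algebra is graded by $\mathbb N^{n+1}$. For a set $S$ of letters, the subscript $S$ indicates the component in which each letter of $S$ occurs once and no other letter occurs. We use the following known result.

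\begin{thm}[\cite{ETW}, see also \cite{KS}]
\label{thmETW}
Let $S$ be a nonempty set of letters. Let $L$ be the rank one local system on the space $\Conf_S$ of injections $S\to\C$ which has monodromy $q_{ab}q_{ba}$ around $z_a=z_b$. Then
$$\dim \Tor^{\widetilde A}_e(\C,\C)_S=\dim H^{|S|-e}(\Conf_S,L).$$
\end{thm}

This is the component of multidegree $S$ of \cite[Theorem 1.3]{ETW}, for the diagonal braiding with coefficients $-q_{ab}$. The bar complex of $\widetilde A$ is identified there with the complex of Fox--Neuwirth cells. Since $L$ is unitary, replacing $L$ by its dual does not change the dimensions.

Let $A\subset\widetilde A$ be the subalgebra spanned by the words without the letter $0$, and let $\xi_i\in A$ be the one-letter word $i$. Let $E$ be the $A$-bimodule spanned by the words containing $0$ exactly once. The product of $w0$ and $w'$ equals $w0w'$ plus words having fewer letters after $0$. Hence $E$ is a free right $A$-module on the words $w0$. The left $A$-module
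$$N_\mu=E\otimes_A\C$$
therefore has a basis formed by the classes $[w]$ of these words. We write $1$ for the class of the word $0$. We shall need the formulas
\begin{equation}
\label{e3}
\xi_i\cdot 1=(1-\mu_i)[i],\qquad \xi_i\cdot[j]=(1-\lambda\mu_i)[ij]+v(1-\mu_i)[ji].
\end{equation}
To get the second one, note that
$$\xi_i\cdot j0=ij0+v\,ji0+v\mu_i\,j0i,\qquad j0\cdot\xi_i=j0i+ji0+v\,ij0,$$
and that the last product is zero in $N_\mu$. The first formula is obtained in the same way. In the sequel $[n]$ always denotes the set $\{1,\dots,n\}$.

\begin{lem}
\label{lem2}
One has $\dim H^{n-e}(X^\circ,\LL_\mu)=\dim\Tor^A_e(\C,N_\mu)_{[n]}$.
\end{lem}
\proof
The part of the reduced bar complex of $\widetilde A$ of degree one in the letter $0$ is the two-sided bar complex computing $\C\otimes^L_AE\otimes^L_A\C$, shifted by one. As $E$ is free on the right, its homology in degree $e+1$ is $\Tor^A_e(\C,N_\mu)$. Now apply Theorem \ref{thmETW} to $S=\{0,\dots,n\}$, for which $\Conf_S\cong X^\circ\times\C$.
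\endproof

Let
\begin{equation}
\label{e4}
\cdots\xrightarrow{\ \partial\ } T_2\otimes A\xrightarrow{\ \partial\ } T_1\otimes A\xrightarrow{\ \partial\ } A\to\C\to0
\end{equation}
be a minimal multigraded free resolution of the right $A$-module $\C$. Thus $T_e=\Tor^A_e(\C,\C)$. Denote by $1=s_1<s_2<\cdots$ the resonant integers.

\begin{lem}
\label{lem3}
Let $e\geq1$ and $S\subset[n]$. If $T_{e,S}\neq0$, then $|S|$ is resonant and $|S|\geq s_e$.
\end{lem}
\proof
The first claim follows from Theorem \ref{thmETW} and the $\C^*$-action on $\Conf_S$. By minimality, $\partial$ embeds $T_{e,S}$ in $\bigoplus_{S'\subsetneq S}T_{e-1,S'}\otimes A_{S\setminus S'}$. So $T_{e-1,S'}\neq 0$ for some proper subset $S'$ of $S$, and the second claim follows by induction on $e$.
\endproof

\begin{prop}
\label{prop1}
Put $\rho=\rho_n(\lambda)$.
\begin{enumerate}
\item One has $H^j(X^\circ,\LL_\mu)=0$ for $j<n-\rho$. The space $H^{n-\rho}(X^\circ,\LL_\mu)$ has the same dimension as the kernel $K_\mu$ of
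$$\partial:\bigoplus_{|S|=s_\rho}T_{\rho,S}\otimes (N_\mu)_{[n]\setminus S}\longrightarrow T_{\rho-1}\otimes N_\mu .$$
\item The restriction $H^j(X_\mu,\LL_\mu)\to H^j(X^\circ,\LL_\mu)$ is injective for $j\leq n-\rho$.
\end{enumerate}
\end{prop}
\proof
By Lemma \ref{lem3}, the complex $(T_\bullet\otimes N_\mu)_{[n]}$ vanishes in degrees $>\rho$, and its term of degree $\rho$ is the displayed sum. So (1) follows from Lemma \ref{lem2}.

The complement of $X^\circ$ in $X_\mu$ is the disjoint union of the smooth divisors $D_i:z_i=0$, for $i\notin I$. Each $D_i$ is a copy of $X^\circ$ for $n-1$ points, and $\LL_\mu$ restricts to the local system with parameters $(\lambda\mu_l)_{l\neq i}$. If $j\leq n-\rho$, then $j-2<n-1-\rho_{n-1}(\lambda)$, so $H^{j-2}(D_i,\LL_\mu)=0$ by (1). The Gysin sequence gives (2).
\endproof

\begin{proof}[Proof of Theorem \ref{thm1}]
The vanishing follows from \eqref{e1}, Lemma \ref{lem1} and Proposition \ref{prop1}. We also obtain
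\begin{equation}
\label{e5}
m_{n-\rho}(\lambda)=\sum_\mu\dim H^{n-\rho}(X_\mu,\LL_\mu),
\end{equation}
with $\mu$ as in Lemma \ref{lem1}.

Now let $\lambda$ have prime power order, and assume that $m$ divides $r$. The resonant integers are those congruent to $0$ or $1$ modulo $m$, and we can choose $v$ of order $m$. Take $\mu=c\one$. The symmetric group acts on the components of multidegree $[n]$ of the bar complexes by relabelling the letters $1,\dots,n$. Its coinvariants are the bar complexes of degree $n$ for a single letter. So it suffices to find a nonzero class in the case of one letter, which we call $\xi$.

The shuffle algebra on one letter is the quantum divided power algebra $\C[\xi]/(\xi^m)\otimes\C[\eta]$, with $\eta$ of degree $m$, see \cite{Ca, ETW}. Its minimal resolution has generators $g_e$ of degree $s_e$, with $\partial g_e=g_{e-1}\xi$ for $e$ odd and $\partial g_e=g_{e-1}\xi^{m-1}$ for $e$ even. Here $s_0=0$. There is one more generator in each homological degree $e\geq1$, and it has degree $s_{e-1}+m$.

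If $n$ is resonant, then $g_\rho$ shows that $T_{\rho,[n]}\neq0$. By Theorem \ref{thmETW}, the term $\mu=\one$ in \eqref{e5} is nonzero.

If $n$ is not resonant, then $\rho$ is odd and $b=n-s_\rho$ satisfies $0<b<m-1$. Let $w_b$ be the word of length $b$. The computation used for \eqref{e3} gives
$$\xi\cdot[w_b]=(1+v+\dots+v^b)(1-v^bc)[w_{b+1}].$$
For $c=v^{-b}$ the element $g_\rho\otimes[w_b]$ is a cycle. It is not a boundary, since all generators of homological degree $\rho+1$ have degree $>n$. As $c\neq1$ and $c^r=1$, this gives a nonzero term in \eqref{e5}.
\end{proof}

\section{On the eigenvalues of order three}

Up to the proof of Theorem \ref{thm2}, we assume that $\lambda$ has order $3$, and we take $v=\lambda^2$. An integer is resonant exactly when it is not congruent to $2$ modulo $3$. Hence $n-\rho_n(\lambda)=k$, with $k$ as in Theorem \ref{thm2}. The lowest part of \eqref{e4} has the shape of Berger's Koszul complex for a cubic algebra \cite{Be}.

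\begin{lem}
\label{lem4}
If $|S|=s_e$, then $T_{e,S}$ is one-dimensional. It has a generator $g_S$ such that, with $g_\emptyset=1$,
$$\partial g_S=\sum_{i\in S}g_{S\setminus i}\otimes\xi_i\quad\text{if } |S|\equiv1 \pmod 3,$$
$$\partial g_S=\sum_{i,j\in S,\ i\neq j}g_{S\setminus\{i,j\}}\otimes\xi_i\xi_j\quad\text{if } |S|\equiv0 \pmod 3.$$
\end{lem}
\proof
The monomials $\xi_i\xi_j$ and $\xi_j\xi_i$ form a basis of $A_{\{i,j\}}$, because $v^2\neq1$. For a set $J$ of three letters, $T_{2,J}$ is the space of linear relations among the six monomials in $A_J$. By Theorem \ref{thmETW} it has dimension $1$, since $\Conf_3$ is homotopy equivalent to $\C^*\times(\C\setminus\{0,1\})$. The sum of the six monomials is $(1+v)(1+v+v^2)=0$ times the sum of the six words. So this sum is the only relation, up to a scalar.

We argue by induction on $e$, the case $e=1$ being clear. By Lemma \ref{lem3} and minimality, $T_{e,S}$ is identified with the space of cycles of the form
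$$\sum_u c_u\, g_{S\setminus u}\otimes\xi_u .$$
Here $u$ runs over the sequences of $s_e-s_{e-1}\in\{1,2\}$ distinct letters of $S$, and $\xi_u$ is the corresponding monomial. The boundary of such an element is $\sum_w c_{u(w)}\,g_{S\setminus w}\otimes\xi_w$. In this sum $w$ runs over the sequences of three distinct letters of $S$, and $u(w)$ is the final segment of $w$ of length $s_e-s_{e-1}$. The boundary vanishes if and only if the $c_u$ with $u$ inside any given three-element subset are equal. This means that all the $c_u$ are equal.
\endproof

\begin{prop}
\label{prop2}
The space $H^k(X_\mu,\LL_\mu)$ is one-dimensional if $\mu=\one$ and $n\not\equiv2\pmod 3$, or if $\mu=\lambda\one$ and $n\not\equiv1\pmod 3$. It is zero in all other cases.
\end{prop}
\proof
For $\mu=\one$ we have $X_\mu=\Conf_n$, and the claim follows from Theorem \ref{thmETW} and Lemmas \ref{lem3} and \ref{lem4}. Let $\mu\neq\one$. In view of Proposition \ref{prop1} and the equality $X_{\lambda\one}=X^\circ$, it is enough to compute $K_\mu$.

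If $n\equiv1$, the source of $\partial$ is spanned by $g_{[n]}\otimes1$. Its image is $\sum_i(1-\mu_i)g_{[n]\setminus i}\otimes[i]\neq0$, so $K_\mu=0$.

If $n\equiv2$, the source consists of the sums $\sum_jc_j\,g_{[n]\setminus j}\otimes[j]$. By \eqref{e3}, such a sum is a cycle if and only if
\begin{equation}
\label{e6}
(1-\lambda\mu_i)c_j+v(1-\mu_j)c_i=0\qquad\text{for all } i\neq j.
\end{equation}
If $n\equiv0$, the source is spanned by $g_{[n]}\otimes1$. This element is a cycle if and only if \eqref{e6} holds for the nonzero vector $c_i=1-\mu_i$.

So let $c\neq0$ solve \eqref{e6}. If $c_i=0$ and $c_j\neq0$, the equations for $(i,j)$ and $(j,i)$ give $\lambda\mu_i=1$ and $\mu_i=1$, which is impossible. Hence no $c_i$ vanishes. The determinant of these two equations is, up to sign,
$$(1-\lambda\mu_i)(1-\lambda\mu_j)-\lambda(1-\mu_i)(1-\mu_j)=(1-\lambda)(1-\lambda\mu_i\mu_j).$$
Thus $\mu_i\mu_j=\lambda^2$ for all $i\neq j$, and so $\mu=\pm\lambda\one$, since $n\geq3$. For $\mu=-\lambda\one$ the system says that $c_i=-c_j$ for all $i\neq j$, which forces $c=0$. For $\mu=\lambda\one$ it says that all the $c_i$ are equal. This gives the claim for $n\equiv 0$ and for $n\equiv 2$.
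\endproof

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\lambda$ of order $3$, everything follows from Theorem \ref{thm1}, formula \eqref{e5} and Proposition \ref{prop2}.

Let $\lambda^3\neq1$. Then $2$ and $3$ are not resonant. If $s$ and $s+1$ are both resonant, then $\lambda^s=1$, and it follows that none of $s-2$, $s-1$, $s+2$, $s+3$ is resonant. So there are at most two resonant numbers among any four consecutive positive integers. Dividing $\{4,\dots,n\}$ into blocks of four and a remainder, we get $n-\rho_n(\lambda)\geq\lfloor n/2\rfloor\geq k$. Theorem \ref{thm1} completes the proof.
\end{proof}

\section{The arrangements of rank four}

Let $n=4$. By Theorem \ref{thm1} and \eqref{e2}, we only need to consider the case
$$\lambda^6=1,\qquad \mu_1\mu_2\mu_3\mu_4=1.$$
Then $\LL_\mu$ descends to $Y_\mu=X_\mu/\C^*$. By \eqref{e1} and Lemma \ref{lem1}, the number $m_j(\lambda)$ is the sum of the dimensions of the spaces $H^j(Y_\mu,\LL_\mu)$.

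A point of $Y_\mu$ is a configuration $(z_1,z_2,z_3,z_4,0,\infty)$ on $\PP^1$, up to projective equivalence. We normalize it to $(p_1,p_2,p_3,p_4,x,y)$, where
$$(p_1,p_2,p_3,p_4)=(0,t,1,\infty),\qquad t\in B=\C\setminus\{0,1\}.$$
Put $\Sigma=\PP^1\setminus\{p_1,\dots,p_4\}$ and $\Sigma_I=\PP^1\setminus\{p_i:i\in I\}$. Let $Y'\to B$ be the bundle with fiber $\Sigma_I\times\Sigma$, and let $D\subset Y'$ be the divisor $x=y$. Then $Y_\mu=Y'\setminus D$.

Up to a common factor, $z_i=(p_i-x)/(p_i-y)$. Substituting this in $z_i$ and $z_i-z_j$, we find that $\LL_\mu$ has monodromy $\lambda$ around $t=0$ and $t=1$, and $\mu_i$ around $x=p_i$. Around $y=p_i$ it has monodromy
$$\nu_i=\lambda^{-3}\mu_i^{-1},$$
and around $D$ it has monodromy $\lambda^6=1$. In particular, it extends to $Y'$.

Let $\ell$ be the rank one local system on $B$ with monodromy $\lambda$ at $0$ and $1$. Write $\mu_j=\exp(2\pi i a_j)$. Let $W_\mu$ and $V_\mu\subset W_\mu$ be the local systems on $B$ formed by the first cohomology of $\Sigma$ and of $\Sigma_I$ respectively, with coefficients having the monodromy of $x^{a_1}(x-t)^{a_2}(x-1)^{a_3}$. Define $V_\nu\subset W_\nu$ in the same way from $\nu$.

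We recall some standard facts, see for instance \cite{DM}. For $\mu\neq\one$, the system $V_\mu$ has rank $|I|-2$ and is dual to $V_{\mu^{-1}}$. The hypergeometric system $W_\mu$ has rank $2$, and its local monodromies at $t=0,1,\infty$ have the eigenvalues
\begin{equation}
\label{e7}
\{1,\mu_1\mu_2\},\qquad\{1,\mu_2\mu_3\},\qquad\{\mu_2^{-1},\mu_4\}.
\end{equation}
Any product of three eigenvalues, one from each set, equals some $\mu_i^{\pm1}$. Hence $W_\mu$ is irreducible if $|I|=4$. The system $W_\one$ is constant of rank $3$.

Since $\chi(B)=-1$, the Leray spectral sequence of $D\to B$ shows that the dimensions of $H^j(D,\LL_\mu)$ for $j=0,1,2$ are
\begin{equation}
\label{e8}
(0,0,2)\ \text{ if } \lambda^3=-1,\qquad (0,1,3)\ \text{ if }\lambda^3=1.
\end{equation}
In the first case we use that the monodromy of $W_{-\one}\otimes\ell$ at $t=0$ has the single eigenvalue $\lambda$, so that this system has no global section. Forgetting $x$ exhibits $Y_\one$ as a bundle over $D$ with fiber $\C$. So \eqref{e8} also gives the cohomology of $Y_\one$.

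\begin{prop}
\label{prop3}
Let $\lambda^3=-1$. Then $\dim H^2(Y_\mu,\LL_\mu)$ equals $2$ if $\mu=\pm\one$, and equals $1$ if $\lambda=-1$ and $\mu=\pm\sqrt{-1}\,\one$. It is zero in all other cases.
\end{prop}
\proof
The case $\mu=\one$ is covered by \eqref{e8}, so let $\mu\neq\one$. By \eqref{e8} and the Gysin sequence, we may replace $Y_\mu$ by $Y'$.

If $\mu=-\one$, then $\nu=\one$. The nonzero direct images on $B$ are $W_{-\one}\otimes\ell$ in degree $1$ and three copies of it in degree $2$. This gives the dimension $2$.

Let $\mu\neq\pm\one$. The K\"unneth formula gives
$$H^2(Y',\LL_\mu)=H^0(B,V_\mu\otimes W_\nu\otimes\ell).$$
Suppose that this space is nonzero. By \eqref{e7}, the local monodromies of $W_\mu\otimes W_\nu\otimes\ell$ have the eigenvalues $\lambda,\lambda,\lambda c,\lambda c^{-1}$, where $c=\mu_1\mu_2$, $\mu_2\mu_3$, $\mu_2\mu_4$ at $0,1,\infty$ respectively. Hence $\mu_i\mu_j\in\{\lambda,\lambda^{-1}\}$ for all $i\neq j$. It follows that $\mu_i^2=\prod_{j\neq i}\mu_i\mu_j$ is an odd power of $\lambda$, and so $\mu_i\neq\pm1$.

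Therefore $V_\mu=W_\mu$ and $W_\nu$ are irreducible, and a nonzero section is an isomorphism $W_\nu^*\cong W_\mu\otimes\ell$. Comparing determinants at $t=0$ gives $\lambda=-1$. Then all $\mu_i\mu_j=-1$, that is, $\mu=\pm\sqrt{-1}\,\one$.

Conversely, for these values $\nu=\mu$. By \eqref{e7}, the monodromy group of $W_\mu$ is generated by two reflections of order $2$ whose product has order $4$. So $W_\mu$ is the irreducible two-dimensional representation of the dihedral group of order $8$, and $\ell$ is its determinant. Hence $W_\mu^*\cong W_\mu\otimes\ell$, and the space of sections is one-dimensional.
\endproof

\begin{prop}
\label{prop4}
Let $\lambda$ have order $3$. Then $\dim H^2(Y_\mu,\LL_\mu)$ equals $3$ if $\mu=\one$. It equals $1$ if $|I|=2$, or if $\mu$ is a permutation of $(\lambda,\lambda,\lambda,1)$. It is zero in all other cases.
\end{prop}
\proof
By \eqref{e8} we may assume that $\mu\neq\one$, so that $|I|\geq2$. Here $\nu=\mu^{-1}$. Let $R^j$ be the direct images of $\LL_\mu$ under $Y_\mu\to B$. The Gysin sequences of the fibers give an exact sequence
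$$0\to R^1\to\ell\xrightarrow{\ \gamma\ }V_\mu\otimes W_\nu\otimes\ell\to R^2\to\ell^{\oplus3}\to0,$$
where $\gamma$ is given by the class of the diagonal. Under Poincar\'e duality this class is, up to sign, the natural surjection $H^1_c(\Sigma)\to H^1(\Sigma_I)$ with coefficients determined by $\mu$. In other words, it is $\pm$ the identity element of $\operatorname{End}(V_\mu)=V_\mu\otimes V_\nu$. As $\ell$ has no global section, we get
$$\dim H^2(Y_\mu,\LL_\mu)=\dim H^1(B,\ker\gamma)+\dim H^0(B,\operatorname{coker}\gamma).$$

If $|I|=2$, then $V_\mu=0$, and the result is $\dim H^1(B,\ell)=1$. In the remaining cases $\gamma$ is injective.

If $|I|=3$, we may assume by symmetry that $\mu_4=1$. The residue at $p_4$ identifies both $W_\mu/V_\mu$ and $W_\nu/V_\nu$ with the constant sheaf. So $\operatorname{coker}\gamma=V_\mu\otimes\ell$. By \eqref{e7}, this rank one system has monodromy $\lambda\mu_1\mu_2$ at $0$ and $\lambda\mu_2\mu_3$ at $1$. It is trivial exactly when $\mu_1=\mu_2=\mu_3=\lambda$.

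If $|I|=4$, then $\operatorname{coker}\gamma$ is a direct summand of $\operatorname{End}(W_\mu)\otimes\ell$. A nonzero section would be an isomorphism $W_\mu\cong W_\mu\otimes\ell$. Taking determinants would give $\lambda^2=1$, a contradiction.
\endproof

\begin{proof}[Proof of Theorem \ref{thm3}]
For $n=4$ we add up the dimensions in Propositions \ref{prop3} and \ref{prop4} over the tuples $\mu$ of Lemma \ref{lem1}.

For $G(r,r,4)$, the tuple $\one$ always occurs. The tuple $-\one$ occurs if $2\mid r$, the two tuples $\pm\sqrt{-1}\,\one$ occur if $4\mid r$, and the four permutations of $(\lambda,\lambda,\lambda,1)$ occur if $3\mid r$. There are $6(r-1)$ tuples with $|I|=2$ and product $1$. This gives the first entry of the table.

For $G(r,1,4)$ we have $d=6r+4$, so only $\lambda=-1$ is possible. The tuple $-\one$ occurs if $r$ is odd, and the tuples $\pm\sqrt{-1}\,\one$ occur if $r\equiv2\pmod4$. So $m_2(-1)=2-2\delta_4$.

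For $n\geq6$, and for the eigenvalues of order $3$ when $n=5$, the table follows from Theorem \ref{thm2}. Finally, let $n=5$ and $\lambda^3\neq1$. If $m_2(\lambda)\neq0$, then $4$ and $5$ are resonant by Theorem \ref{thm1}, so $\lambda=-1$. In this case $\rho=3$, $s_2=4$ and $s_3=5$. Write
$$\partial g=\sum_i\partial_ig\otimes\xi_i\qquad\text{for } g\in T_{3,[5]}.$$
By \eqref{e3}, we have $K_\mu=\bigcap_{i\in I}\ker\partial_i$. The tuple having $-1$ in position $i$ and $1$ elsewhere violates \eqref{e2}. Hence each $\partial_i$ is injective, and $K_\mu=0$ for all $\mu\neq\one$.

So only $\mu=\one$ contributes to \eqref{e5}, and this tuple occurs only for $G(r,r,5)$. The space $X_\one=\Conf_5$, with its local system, is the product of $\C$ with the space $X_{-\one}$ for $n=4$. The latter has no cohomology in degrees $<2$ by Proposition \ref{prop1}. Its second cohomology is therefore two-dimensional by Proposition \ref{prop3}.
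\end{proof}

\begin{rk}
\label{rk4}
Let $n=4$. We have $\Delta^0=\Phi_1$. Theorem \ref{thm2} gives $\Delta^1=\Phi_1^{d-1}\Phi_3$ for $G(r,r,4)$ and $\Delta^1=\Phi_1^{d-1}$ for $G(r,1,4)$. Since $\sum_j(-1)^jm_j(\lambda)=\chi(U)$ whenever $\lambda^d=1$, the last characteristic polynomial is
$$\Delta^3(u)=(u^d-1)^{-\chi(U)}\,\frac{\Delta^0(u)\Delta^2(u)}{\Delta^1(u)}.$$
Here $-\chi(U)=2r^2(3r-4)$ for $G(r,r,4)$ and $-\chi(U)=6r^3$ for $G(r,1,4)$.
\end{rk}

\end{document}
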